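\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\Mbar}[1]{\overline{M}_{0,#1}}
\DeclareMathOperator{\ch}{ch}

\title{Integral homology of real Hassett spaces with a heavy point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Etingof--Henriques--Kamnitzer--Rains and of Rains, all torsion in the homology of the real moduli space $\Mbar{n+1}(\R)$ is killed by $2$.

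We prove that the same holds for the real Hassett space $\Mbar{\mcA}(\R)$, for every weight vector $\mcA=(w_1,\ldots,w_n,1)$, and we compute its integral homology groups. We give closed formulas for their ranks and torsion, and a basis modulo torsion consisting of explicit orientable submanifolds. If the rule for collisions of marked points is not required to come from weights, then every finite abelian group of odd order occurs in the homology.

The proof reduces the homology to a complex of forests, which we filter using a greedy algorithm. The surviving forests are weighted, ternary analogues of Hall monomials.
\end{abstract}

\maketitle

\section{Introduction}

The real locus $\Mbar{n+1}(\R)$ of the moduli space of stable rational curves is a closed manifold of dimension $n-2$. Its homology modulo $2$ is that of the complex moduli space, with degrees halved. Its integral homology is more delicate. Etingof, Henriques, Kamnitzer and Rains \cite{EHKR} showed that its rational Poincar\'e polynomial is $p_n(t)$, where
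\begin{equation}\label{eqn:pk}
p_0(t)=p_1(t)=1,\qquad p_{k+2}(t)=(1+k^2t)\,p_k(t).
\end{equation}
They also proved that the homology has no elements of order $4$, and conjectured that it has no odd torsion. Rains \cite{Rains} proved the conjecture.

Hassett \cite{Hassett} constructed other compactifications $\Mbar{\mcA}$, in which the marked points carry weights and may coincide when their total weight is at most $1$. We consider those with at least one point of weight $1$. This class contains $\Mbar{n+1}$, projective space, the intermediate stages of Kapranov's blowup construction, and the Losev--Manin spaces.

Rains's work applies to every real De Concini--Procesi model, and so to these spaces. It expresses the homology, modulo elements of order $2$, through the cohomology of certain posets. That cohomology must then be computed, and in general it has torsion. For $\Mbar{n+1}$ the posets are the posets of partitions into odd blocks \cite{CHR}. Henderson \cite{Henderson} found the rational Betti numbers of the real Losev--Manin spaces, and Khoroshkin and Lyskov \cite{KL} studied those of graphical compactifications, which include the heavy/light Hassett spaces. To our knowledge, neither the Betti numbers nor the torsion were known when the first $n$ weights are arbitrary. We determine both.

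\subsection{Statement of Results}

Fix $\mcA=(w_1,\ldots,w_n,1)$ with rational $0<w_i\le1$ and $\sum w_i>1$. For $S\subseteq[n]$, put $w(S)=\sum_{i\in S}w_i$. Call $S$ \emph{long} if $w(S)>1$ and \emph{short} otherwise. The space $\Mbar{\mcA}$ depends only on the family of long sets. After decreasing the $w_i$ slightly, we may therefore assume that distinct subsets have distinct weights.

A \emph{forest} is a family $F$ of long sets of odd size, any two of which are disjoint or comparable. The \emph{children} of $V\in F$ are the maximal members of $F$ properly contained in $V$, together with the singletons of $V$ that lie in none of them. Their number $c(V)$ is odd and at least $3$. Each forest determines a closed connected submanifold $X_F\subseteq\Mbar{\mcA}(\R)$ of dimension
\[
d(F)=\sum_{V\in F}(c(V)-2).
\]
A general point of $X_F$ is a curve with one component for each $V\in F$. If $[n]\notin F$, the curve has one further component, whose moduli are held fixed. See Section~\ref{subsec:chains}.

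\begin{defn}\label{def:hall}
A forest $F$ is a \emph{Hall forest} if each $V\in F$ satisfies one of the following.
\begin{enumerate}
\item All children of $V$ are singletons, and deleting the two lightest leaves a short set.
\item $V$ has exactly three children $C_1,C_2,C_3$, listed by decreasing weight. Moreover $C_1\in F$, and some child of $C_1$ is lighter than $C_2$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:basis}
The torsion subgroup of $H_*(\Mbar{\mcA}(\R);\Z)$ is killed by $2$. The submanifolds $X_F$ indexed by Hall forests are orientable, and their fundamental classes form a $\Z$-basis of the homology modulo torsion.
\end{thm}

We may thus write $H_k(\Mbar{\mcA}(\R);\Z)\cong\Z^{b_k}\oplus(\Z/2\Z)^{a_k}$. For a set $B\subseteq[n]$ of size $2r+1$, define
\[
g_B(t)=\begin{cases}
(-t)^r & \text{if $B$ is short},\\
(-t)^r\bigl(1-(-t)^{s(B)-1}\bigr) & \text{if $B$ is long},
\end{cases}
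\]
where $s(B)\geq1$ is the least $s$ such that the $2s+1$ heaviest elements of $B$ form a long set.

\begin{thm}\label{thm:betti}
The Poincar\'e polynomial $P_\mcA(t)=\sum b_kt^k$ is
\begin{equation}\label{eqn:poincare}
P_\mcA(t)=\sum_{\pi}p_{|\pi|}(t)\prod_{B\in\pi}g_B(t),
\end{equation}
where $\pi$ runs over the partitions of $[n]$ into blocks of odd size and $|\pi|$ is the number of blocks. The torsion is given by
\begin{equation}\label{eqn:torsion}
\sum_k a_kt^k=\frac{Q_\mcA(t)-P_\mcA(t)}{1+t},\qquad
Q_\mcA(t)=\sum_T\prod_{V\in T}\bigl(t+t^2+\cdots+t^{c(V)-2}\bigr).
\end{equation}
Here $T$ runs over all families of pairwise disjoint or comparable long sets, of any sizes, and a factor with $c(V)=2$ is zero.
\end{thm}

One can also prescribe the allowed collisions by an arbitrary simplicial complex \cite{AG}. The long sets are then replaced by an upward closed family $\mcL$. This gives a closed manifold $X(\mcL)$, defined in Section~\ref{subsec:spaces}. Theorem~\ref{thm:basis} fails in this generality.

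\begin{thm}\label{thm:universal}
Every finite abelian group of odd order is a direct summand of $H_k(X(\mcL);\Z)$ for some $\mcL$ and some $k$.
\end{thm}

The proof of Theorem~\ref{thm:basis} has two steps. The first replaces the manifold by a complex spanned by forests. This complex is due to Rains \cite{Rains}, and the use of the Bockstein to exclude elements of order $4$ follows \cite{EHKR}. We give a direct proof of this step, since we need to keep track of integral generators. The second step is where the weights enter. We complete a forest by repeatedly splitting off the two lightest children of a vertex, and show that the forests with a given completion form a Boolean interval. This is a lexicographic shelling argument in the nonpure setting of Bj\"orner and Wachs \cite{BW}. Condition (2) of Definition~\ref{def:hall} is modeled on Hall's basis of a free Lie ring \cite{Hall}.

Section~\ref{sec:background} describes the spaces and their strata. Section~\ref{sec:complex} carries out the two steps and proves Theorem~\ref{thm:basis}. Theorems~\ref{thm:betti} and \ref{thm:universal} are proved in Section~\ref{sec:betti}.

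\begin{rmk}[Weights with no heavy point]
The point of weight $1$ is used to present $\Mbar{\mcA}$ as an iterated blowup of projective space. We do not settle whether odd torsion can occur for a Hassett space with no such point.
\end{rmk}

\section{Setup and Background}\label{sec:background}

\subsection{Nested families and forests}

Let $E$ be a finite totally ordered set with $|E|\ge2$. Let $\mcL$ be a family of subsets of $E$ of size at least $2$, containing $E$ and closed under taking supersets. Its members are called \emph{long}.

A subfamily of $\mcL$ is \emph{nested} if any two of its members are disjoint or comparable. Its maximal members are its \emph{roots}. The \emph{parent} of any other member is the smallest member properly containing it. Children are defined as in the introduction, and the children of $V$ form a partition $\ch(V)$ of $V$. A \emph{forest} is a nested family, possibly empty, all of whose members have odd size.

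Let $\pi$ be a partition of a long set into at least two blocks, each long or a singleton. We order the blocks by their least elements. We write $\mcL_\pi$ for the family of those sets of at least two blocks whose union is long. It is a family of the same kind as $\mcL$, on the ground set $\pi$. If $U\neq E$ is long and $\pi$ is the partition of $E$ whose only nonsingleton block is $U$, we write $\mcL/U$ for $\mcL_\pi$. Note that $|\mcL/U|<|\mcL|$.

\subsection{Wonderful models and moduli spaces}\label{subsec:spaces}

For $|S|\ge2$, let $\Pj_S$ be the projective space of $\R^S/\R(1,\ldots,1)$, a variety of dimension $|S|-2$. A configuration of distinct points on the affine line, indexed by $E$, gives a point of $\prod_{S\in\mcL}\Pj_S$. Let $Y(\mcL)$ be the Zariski closure of the set of these points, and put $X(\mcL)=Y(\mcL)(\R)$.

The union of two intersecting long sets is long. Hence $\mcL$ defines a building set, and $Y(\mcL)$ is its projective wonderful model. We use the following standard properties.

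\begin{prop}[De Concini--Procesi \cite{DCP}]\label{prop:dcp}
The variety $Y(\mcL)$ is smooth and projective.
\begin{enumerate}
\item It has smooth boundary divisors $D_U$, for $U\in\mcL\setminus\{E\}$, with normal crossings. The projection to $\Pj_E$ is an open embedding on their complement. Near a general point of $D_U$, it is the blowup of the linear subspace where the coordinates indexed by $U$ agree.
\item A collection of boundary divisors has nonempty intersection exactly when it is indexed by a nested family. If $T$ is nested and contains $E$, then
\[
\bigcap_{U\in T\setminus\{E\}}D_U\cong\prod_{V\in T}Y(\mcL_{\ch(V)}).
\]
The boundary divisors of the factors correspond to the sets that can be added to $T$.
\item Let $U\ne E$ be a minimal long set. Forgetting the factor $\Pj_U$ gives a map $Y(\mcL)\to Y(\mcL\setminus\{U\})$, which is the blowup of a smooth subvariety isomorphic to $Y(\mcL/U)$. Its exceptional divisor is $D_U=\Pj_U\times Y(\mcL/U)$, mapping by the second projection.
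\end{enumerate}
\end{prop}

In particular, $X(\mcL)$ is an iterated blowup of a real projective space, so it is a closed connected manifold. The next identification is also well known.

\begin{lem}\label{lem:hassett}
If $\mcL$ is the family of long sets for $\mcA$, then $\Mbar{\mcA}\cong Y(\mcL)$ over $\R$.
\end{lem}

\begin{proof}
Let $S$ be long. Forget the marked points outside $S\cup\{n+1\}$, and reduce each weight $w_i$ with $i\in S$ to $w_i/(w(S)-\varepsilon)$, for a small $\varepsilon>0$. Every proper subset of $S$ becomes short, so the resulting Hassett space is $\Pj_S$. Forgetting and reduction are morphisms \cite{Hassett}. Together they give a proper birational morphism $\Mbar{\mcA}\to Y(\mcL)$.

This morphism is injective on geometric points. The $\Pj_{[n]}$-coordinate of a curve records where the first $n$ marked points retract to on the component carrying the last one. A maximal set $S$ of indices with the same position labels coincident marked points if $S$ is short, and a branch of the curve if $S$ is long. In the latter case the coordinates indexed by subsets of $S$ determine that branch, by induction. Since $Y(\mcL)$ is smooth, Zariski's main theorem completes the proof.
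\end{proof}

\subsection{The chain of a forest}\label{subsec:chains}

Let $F$ be a forest. If $E\in F$, let $X_F$ be the real locus of the corresponding stratum in Proposition~\ref{prop:dcp}(2). If $E\notin F$, take the real stratum of $F\cup\{E\}$ and replace the factor indexed by $E$ with a single point: the configuration that places the children of $E$, in order, at $1,2,3,\ldots$. In both cases
\[
X_F\cong\prod_{V\in F}X(\mcL_{\ch(V)}),\qquad \dim X_F=d(F).
\]

We compute homology with the complex $C_*$ of subanalytic chains \cite[Section 9.2]{KS}. These are linear combinations of oriented subanalytic cells, modulo subdivision. A cell pushes forward to zero if its image has smaller dimension.

For $V\in F$, the space $\Pj_{\ch(V)}(\R)$ has odd dimension $c(V)-2$, so it is orientable. An orientation of it induces one on the complement of the boundary in $X(\mcL_{\ch(V)})$. Taking products, we orient a dense open subset of $X_F$. This defines a chain
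\[
[X_F]\in C_{d(F)}(X(\mcL);\Z)
\]
up to an overall sign, which we choose arbitrarily. These chains are linearly independent, because a general point of $X_F$ lies on exactly the divisors $D_U$ with $U\in F\setminus\{E\}$, and $F$ and $F\cup\{E\}$ give different dimensions when they are distinct forests.

\section{The Forest Complex and its Homology}\label{sec:complex}

\subsection{Reduction to forests}

In this subsection $\mcL$ is arbitrary. A \emph{refinement} of a forest $F$ is a forest that contains $F$ and has the same roots.

\begin{lem}\label{lem:boundary}
We have $\partial[X_F]=2\sum\pm[X_{F\cup\{U\}}]$, where the sum is over the sets $U\notin F$ for which $F\cup\{U\}$ is a refinement of $F$.
\end{lem}

\begin{proof}
By the product rule, it suffices to treat $F=\{E\}$ with $|E|$ odd. Then $X_F=X(\mcL)$ is a closed manifold, and the boundary of $[X_F]$ is supported on the divisors $D_U(\R)$.

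At a general point of $D_U$, the map to $\Pj_E$ is the blowup of a linear subspace $L$ of codimension $|U|-1$. Its Jacobian vanishes to order $|U|-2$ along $D_U$. If $|U|$ is even, the orientation therefore extends across the divisor, which contributes nothing.

Suppose $|U|$ is odd. Then $L(\R)$ has odd dimension and is orientable. Its normal bundle is the tensor product of a line bundle with the even-dimensional space $\R^U/\R(1,\ldots,1)$, so it is oriented by an orientation of that space. Up to one overall sign, the boundary orientation of the normal sphere bundle is the product of the base and fiber orientations. The sphere bundle doubly covers $\Pj_U(\R)\times L(\R)$, and the antipodal map preserves its orientation. The contribution is thus $\pm2[X_{\{E,U\}}]$.
\end{proof}

Let $N(\mcL)$ be the free abelian group spanned by the chains $[X_F]$, with the differential $\delta=\frac12\partial$. We call it the \emph{forest complex}. Put $\Lambda=\Z[\frac12]$, and let $\beta$ be the Bockstein operator on homology with coefficients in $\F_2$. Each $[X_F]$ is a cycle modulo $2$, and $\beta$ sends its class to that of $\delta[X_F]$.

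\begin{prop}\label{prop:model}
Both of the following maps of complexes are quasi-isomorphisms:
\begin{align}
(N(\mcL)\otimes\Lambda,\,2\delta)&\longrightarrow (C_*(X(\mcL);\Lambda),\,\partial),\label{eqn:odd-model}\\
(N(\mcL)\otimes\F_2,\,\delta)&\longrightarrow (H_*(X(\mcL);\F_2),\,\beta).\label{eqn:even-model}
\end{align}
\end{prop}

\begin{proof}
We use the following facts about $\R\Pj^m$. Its reduced homology over $\Lambda$ is zero for even $m$, and is freely generated by the fundamental class for odd $m$. The same description holds over $\F_2$ for the homology of the complex $(\widetilde H_*(\R\Pj^m;\F_2),\beta)$. These facts prove the proposition when $\mcL=\{E\}$.

We now induct on $|\mcL|$. Choose a minimal long set $U\ne E$, and put
\[
\mcL'=\mcL\setminus\{U\},\quad X=X(\mcL),\quad X'=X(\mcL'),\quad Z=X(\mcL/U),\quad D=\Pj_U(\R)\times Z.
\]
Let $\rho:X\to X'$ be the blowdown. If $U\notin F$, then $\rho$ maps $X_F$ onto the corresponding submanifold $X'_F$. On each factor it is the identity on configurations of distinct points, so $\rho_*[X_F]=\pm[X'_F]$. If $U\in F$, then $\rho$ contracts the positive-dimensional factor $\Pj_U(\R)$, so $\rho_*[X_F]=0$. We obtain an exact sequence of complexes
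\begin{equation}\label{eqn:ses-forests}
0\to N_U\to N(\mcL)\to N(\mcL')\to0,
\end{equation}
where $N_U$ is spanned by the forests containing $U$. If $|U|$ is even, then $N_U=0$. If $|U|$ is odd, contracting $U$ to a point identifies these forests with the forests of $\mcL/U$, and
\begin{equation}\label{eqn:NU}
N_U=[\Pj_U(\R)]\times N(\mcL/U).
\end{equation}

Take coefficients in $\Lambda$ or $\F_2$. Let $K$ be the kernel of the split surjection $C_*(D)\to C_*(Z)$. By the K\"unneth formula,
\begin{equation}\label{eqn:kunneth}
H_*(K)=\widetilde H_*(\Pj_U(\R))\otimes H_*(Z).
\end{equation}
The map $C_*(X)/K\to C_*(X')$ is a quasi-isomorphism. Indeed, it identifies $C_*(D)/K$ with $C_*(Z)$, and $H_*(X,D)\to H_*(X',Z)$ is an isomorphism. So there is a long exact sequence
\begin{equation}\label{eqn:les}
\cdots\to H_k(K)\to H_k(X)\to H_k(X')\to H_{k-1}(K)\to\cdots.
\end{equation}

Over $\Lambda$, we have $N_U\otimes\Lambda\subseteq K$, so the long exact sequence of \eqref{eqn:ses-forests} maps to \eqref{eqn:les}. The map to $H_*(X')$ is an isomorphism by induction. So is the map to $H_*(K)$, by \eqref{eqn:NU}, \eqref{eqn:kunneth} and induction for $\mcL/U$; both sides vanish if $|U|$ is even. The five lemma proves the claim for \eqref{eqn:odd-model}.

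Over $\F_2$, the map $\rho$ has degree one, so it is surjective on homology. Thus \eqref{eqn:les} becomes a short exact sequence
\begin{equation}\label{eqn:ses-mod2}
0\to\widetilde H_*(\Pj_U(\R);\F_2)\otimes H_*(Z;\F_2)\to H_*(X;\F_2)\to H_*(X';\F_2)\to0
\end{equation}
of complexes with differential $\beta$. It receives a map from \eqref{eqn:ses-forests} reduced modulo $2$. Since $\beta$ is a derivation for the cross product, its first term is a tensor product of complexes. The two outer maps are therefore quasi-isomorphisms, as before. The five lemma proves the claim for \eqref{eqn:even-model}.
\end{proof}

\subsection{The greedy completion}

From now until Section~\ref{subsec:universal}, $\mcL$ is the family of long sets for $\mcA$, and distinct subsets have distinct weights. Every long set is then heavier than every singleton.

Suppose $V\in F$ has at least five children. Write $V^-$ for the set obtained from $V$ by deleting its two lightest children. It is the heaviest proper subset of $V$ that is a union of an odd number of children. Any set that can be added to $F$ without changing the roots is such a union, for some $V$ with at least five children.

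Call $F$ \emph{saturated} if it has no proper refinement. By the preceding paragraph, this means that $V^-$ is short whenever $c(V)\ge5$. If $V$ has a nonsingleton child, its heaviest child is long, and so is $V^-$. Thus $F$ is saturated exactly when each $V\in F$ has three children or satisfies Definition~\ref{def:hall}(1).

\begin{defn}
A member $U$ of a forest is \emph{loose} if it has a parent, that parent has exactly three children, and the two children other than $U$ are lighter than every child of $U$.
\end{defn}

A loose member is the heaviest child of its parent, so each member has at most one loose child. The Hall forests are precisely the saturated forests with no loose members.

Order the forests lexicographically: put $H>G$ if the heaviest set in their symmetric difference belongs to $H$. This is a total order. Let $\overline F$ be the greatest refinement of $F$. It is saturated, since adding a member makes a forest greater.

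\begin{lem}\label{lem:greedy}
Let $G$ be a saturated refinement of $F$. Then $\overline F=G$ if and only if every member of $G\setminus F$ is loose in $G$.
\end{lem}

\begin{proof}
Suppose $U\in G\setminus F$ is not loose, and let $V$ be its parent. In the forest $G\setminus\{U\}$, the set $V$ has at least five children, and $U$ is a proper union of an odd number of them. Compute $V^-$ in this forest. We have $U\ne V^-$, since otherwise $U$ would be loose in $G$. Hence $V^-$ is heavier than $U$, and in particular it is long. Replacing $U$ by $V^-$ gives a refinement of $F$ greater than $G$.

Conversely, suppose that all members of $G\setminus F$ are loose, and that some refinement $H$ of $F$ satisfies $H>G$. Put $T=G\cap H$, which is a refinement of $F$. Let $W\in H\setminus G$ be the heaviest set in the symmetric difference, and let $V$ be the smallest member of $T$ containing $W$. Then $W$ is a proper union of an odd number of the children of $V$ in $T$.

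Consider the members of $G\setminus T$ for which $V$ is the smallest member of $T$ containing them. There is at least one. Otherwise $V$ would have the same children in $G$ as in $T$, and we could add $W$ to the saturated forest $G$. All these members are loose, so they form a chain
\[
V=U_0\supset U_1\supset\cdots\supset U_m,\qquad m\geq1,
\]
in which $U_i$ is the loose child of $U_{i-1}$ in $G$.

The children of $V$ in $T$ are the children of $U_m$ in $G$, together with the two siblings of each $U_i$ for $1\le i\le m$. By looseness, the siblings of $U_i$ are lighter than those of $U_{i+1}$, and the siblings of $U_m$ are lighter than its children. The siblings of $U_1$ are therefore the two lightest children of $V$ in $T$. Thus $U_1=V^-$ in $T$, and $w(U_1)\ge w(W)$. Since $U_1\in G\setminus H$, this contradicts the choice of $W$.
\end{proof}

\begin{cor}[Greedy algorithm]\label{cor:algorithm}
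The forest $\overline F$ is obtained from $F$ by adjoining $V^-$, for as long as there is a member $V$ with $c(V)\ge5$ and $V^-$ long.
\end{cor}

\begin{proof}
The process ends at a saturated forest. Each adjoined set is loose when it is created. Later steps do not change its siblings, and can only merge its children, so it remains loose. Now apply Lemma~\ref{lem:greedy}.
\end{proof}

\begin{prop}\label{prop:hall}
The homology of $(N(\mcL),\delta)$ is free abelian, with basis the classes $[X_G]$ of the Hall forests.
\end{prop}

\begin{proof}
If $F'$ refines $F$, then $\overline{F'}\le\overline F$. So for each saturated $G$, the forests with $\overline F\le G$ span a subcomplex $N_{\le G}$, and those with $\overline F<G$ span a subcomplex $N_{<G}$. By Lemma~\ref{lem:greedy}, the quotient $N_{\le G}/N_{<G}$ has as basis the forests obtained from $G$ by deleting any set of loose members.

Suppose $G$ has a loose member $U$. Within the quotient, the forests containing $U$ span a subcomplex. The part of $\delta$ that adjoins $U$ matches the other basis elements bijectively with these, with coefficients $\pm1$. The quotient is thus the cone of an isomorphism, and is acyclic.

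If $G$ has no loose member, it is a Hall forest and the quotient is $\Z[X_G]$. Since $G$ is saturated, $[X_G]$ is a cycle in $N(\mcL)$. The connecting homomorphism therefore vanishes, and
\[
H_*(N_{\le G})=H_*(N_{<G})\oplus\Z[X_G].
\]
The result follows by induction along the order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By Lemma~\ref{lem:hassett}, we may work with $X=X(\mcL)$. For a Hall forest $G$, Lemma~\ref{lem:boundary} gives $\partial[X_G]=0$. Hence $X_G$ is orientable and $[X_G]$ is a fundamental cycle.

By Propositions~\ref{prop:model} and \ref{prop:hall}, these cycles form a basis of $H_*(X;\Lambda)$. So there is no odd torsion, and the rank $b_k$ of $H_k(X;\Z)$ is the number of Hall forests with $d(G)=k$.

By the same two propositions, the cycles also form a basis of the homology of $(H_*(X;\F_2),\beta)$. For any finite complex, the dimension of this homology in degree $k$ is $b_k$ plus the number of cyclic summands of order $2^j$, with $j\ge2$, in $H_k(X;\Z)$ and $H_{k-1}(X;\Z)$. There are therefore no such summands, and all torsion is killed by $2$.

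Let $\overline H$ be $H_*(X;\Z)$ modulo torsion. Since the torsion is killed by $2$, reduction modulo $2$ identifies $\overline H\otimes\F_2$ with the homology of $\beta$. The Hall cycles thus give bases of both $\overline H\otimes\Lambda$ and $\overline H\otimes\F_2$. The subgroup they generate in $\overline H$ has an index that is both a power of $2$ and odd, so they form a $\Z$-basis.
\end{proof}

\section{Betti Numbers and Torsion}\label{sec:betti}

\subsection{Counting Hall forests}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
By Lemma~\ref{lem:greedy}, the sum of $(-1)^{|G\setminus F|}$ over the forests with $\overline F=G$ is $1$ if $G$ is a Hall forest and $0$ otherwise. Therefore
\begin{equation}\label{eqn:inclusion-exclusion}
P_\mcA(t)=\sum_F(-1)^{|\overline F\setminus F|}\,t^{d(\overline F)},
\end{equation}
summed over all forests. By Corollary~\ref{cor:algorithm}, the term of $F$ is a product of factors indexed by its members. Let $V\in F$ have $2r+1$ children.
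\begin{itemize}
\item If some child is not a singleton, the algorithm turns $V$ into $r$ members with three children each. The factor is $(-1)^{r-1}t^r=-(-t)^r$.
\item If all children are singletons, put $s=s(V)$. The algorithm turns $V$ into one member with $2s+1$ children and $r-s$ members with three children each. The factor is $(-1)^{r-s}t^{(2s-1)+(r-s)}=-(-t)^{r+s-1}$.
\end{itemize}

We work in the ring $\Q[t][x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$. Put $x=\sum x_i$ and $x_B=\prod_{i\in B}x_i$. Let $h$ be $x$ plus the sum, over forests with a single root $B$, of $x_B$ times the corresponding term of \eqref{eqn:inclusion-exclusion}. A forest partitions $[n]$ into its roots and some singletons, so $P_\mcA(t)$ is the coefficient of $x_{[n]}$ in $e^h$.

Decomposing a forest with one root into the children of that root gives
\[
h=x-\sum_{r\ge1}(-t)^r\,\frac{h^{2r+1}-x^{2r+1}}{(2r+1)!}
-\sum_{r\ge1}\ \sum_{\substack{B\text{ long}\\ |B|=2r+1}}(-t)^{r+s(B)-1}x_B.
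\]
Since $x^m/m!=\sum_{|B|=m}x_B$, this equation says that
\[
\frac{\sin(\sqrt t\,h)}{\sqrt t}=g,\qquad\text{where } g=\sum_{|B|\text{ odd}}g_B(t)\,x_B.
\]
Thus $e^h=\varphi(g)$, where $\varphi(z)=\exp\bigl(\arcsin(\sqrt t\,z)/\sqrt t\bigr)$. This series satisfies
\[
(1-tz^2)\varphi''-tz\varphi'=\varphi,\qquad \varphi(0)=\varphi'(0)=1.
\]
Comparing coefficients with \eqref{eqn:pk} gives $\varphi(z)=\sum p_k(t)z^k/k!$. Extracting the coefficient of $x_{[n]}$ in $\varphi(g)$ proves \eqref{eqn:poincare}.

Next let $q(\mcL)$ be the Poincar\'e polynomial of $X(\mcL)$ over $\F_2$. For a minimal long set $U\neq E$, the sequence \eqref{eqn:ses-mod2} gives
\[
q(\mcL)=q(\mcL\setminus\{U\})+(t+\cdots+t^{|U|-2})\,q(\mcL/U),
\]
and $q(\{E\})=1+t+\cdots+t^{|E|-2}$. The sum over nested families in \eqref{eqn:torsion} satisfies the same recursion, as one sees by separating the families that contain $U$. Hence $q(\mcL)=Q_\mcA(t)$. (This is the real counterpart of the count in \cite{Yuzvinsky}.) By Theorem~\ref{thm:basis} and universal coefficients, the coefficient of $t^k$ in $Q_\mcA$ is $b_k+a_k+a_{k-1}$. This proves \eqref{eqn:torsion}.
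\end{proof}

\begin{exmp}
If every triple is long, then $g_B=0$ for all $|B|\ge3$. Only the partition into singletons contributes, and we recover the formula $P_\mcA=p_n$ of \cite{EHKR}.

If every $w_i$ equals $\frac13$, or every $w_i$ equals $\frac14$, then $g_B=-t$ for $|B|=3$, and $g_B=(-t)^r(1+t)$ for $|B|=2r+1\ge5$. For $n=5,6,7$, formula \eqref{eqn:poincare} gives
\[
1+t^3,\qquad 1+6t^3,\qquad 1+21t^3+20t^4.
\]
For $n=7$, the nonempty Hall forests are $\{V\}$ with $|V|=5$, and $\{V,[7]\}$ with $|V|=5$. In the second family we exclude the set $V$ of the five elements that are heaviest after the weights are perturbed.
\end{exmp}

\subsection{Collision rules that do not come from weights}\label{subsec:universal}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $A$ be a finite abelian group of odd order. Choose a finite simplicial complex $\Delta$ with $H^2(\Delta;\Z)\cong A$, for example a wedge of Moore spaces, and let $I$ be its vertex set. Choose a set $E\supseteq I\times\{0,1\}$ of odd size greater than $4|I|$. Declare $S\subseteq E$ to be long if
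\[
E\setminus S\subseteq\sigma\times\{0,1\}\quad\text{for some face $\sigma$ of $\Delta$}.
\]
This defines an upward closed family $\mcL$. Every long set contains more than half of $E$, so every nested family is a chain.

The forests with root $E$ span a direct summand of the complex $N(\mcL)$. Taking complements, they correspond to the chains, including the empty chain, in the poset $\mathcal P$ of nonempty even subsets of the sets $\sigma\times\{0,1\}$. By Lemma~\ref{lem:boundary}, the differential adjoins one element to a chain in all possible ways, with coefficients $\pm1$.

After changing the signs of basis elements and regrading, this summand is the augmented cochain complex of the order complex of $\mathcal P$. To see this, transpose the differential and choose the signs by induction on dimension. This is possible because the boundary of a simplex carries just two reduced cycles with coefficients $\pm1$ on its facets, and they are negatives of each other.

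Projection to $I$ is an order-preserving map from $\mathcal P$ to the poset of nonempty faces of $\Delta$. The preimage of the set of faces of $\sigma$ has the greatest element $\sigma\times\{0,1\}$, so it is contractible. By Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}, the projection is a homotopy equivalence.

Proposition~\ref{prop:model} now shows that $H^2(\Delta;\Lambda)\cong A$ is a direct summand of $H_k(X(\mcL);\Lambda)$ for some $k$. Inverting $2$ does not change the odd torsion of a finitely generated abelian group. Hence $A$ is a direct summand of $H_k(X(\mcL);\Z)$.
\end{proof}

\end{document}
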